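\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main*}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Bd}{\mathfrak B}
\DeclareMathOperator{\Fl}{Flat}
\DeclareMathOperator{\Ar}{Arr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Goldman--Turaev formality from welded foams}
\author{Claude}
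\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kashiwara--Vergne equations govern two formality problems in topology: one for welded foams in four-space, and one for the Goldman--Turaev Lie bialgebra of a punctured disc. We connect the two by a topological construction, as asked for by Bar-Natan, Dancso, Hogan, Liu and Scherich. The Goldman bracket and the framed Turaev cobracket are both the difference between two ways of capping the poles of a welded link. Every homomorphic expansion of foams therefore descends to one of the Goldman--Turaev Lie bialgebra, and we prove the converse for the pair of pants. We also characterise classical emergent links inside welded ones by foam operations. As a result every Kashiwara--Vergne solution, whether or not it comes from an associator, gives a homomorphic expansion of emergent links.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

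Goldman \cite{Gol} and Turaev \cite{Tur} showed that cutting and rejoining loops at their intersections makes the span of the free loops on an oriented surface into a Lie bialgebra. The \emph{formality problem} asks for a \emph{homomorphic expansion}: a filtered map to the completed associated graded space which respects both operations and whose own associated graded is the identity.

In genus zero, Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} proved that this problem amounts to the Kashiwara--Vergne (KV) equations. Bar-Natan and Dancso \cite{WKO2} had found the same equations in the formality problem for \emph{welded foams}, a class of ribbon surfaces in four-space. The two theories were thus linked through their equations only. Bar-Natan, Dancso, Hogan, Liu and Scherich \cite{BDHLS} set the goal of a topological link, and took a step towards it by deriving the Goldman--Turaev operations from tangles in three dimensions. We construct such a link.

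\begin{main*}
Let $D_p$ be a disc with $p$ punctures.
\begin{enumerate}
\item For a sweepable emergent welded link with $p$ poles, the difference between capping the poles at the top and at the bottom depends only on the underlying loops in $D_p$. After smoothing, it is the Turaev cobracket for one component and the Goldman bracket for two.
\item A homomorphic expansion of welded foams preserves sweepable links and commutes with both caps on them. It therefore descends to a homomorphic expansion of the Goldman--Turaev Lie bialgebra of $D_p$. For $p=2$, every special homomorphic expansion of this Lie bialgebra arises in this way.
\item Classical emergent links in $D_p\times I$ are exactly the sweepable welded links whose two cappings differ by reversing arrows. Every homomorphic expansion of foams restricts to an expansion of them which respects stacking and flips.
\end{enumerate}
\end{main*}

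Here is what the words mean. A welded link is a movie of flying rings, and the \emph{poles} are $p$ further rings which stay in place and sweep out vertical tubes. A ring of the link may fly through a pole, and these passages spell a loop in $D_p$. A pole may also fly through a ring of the link. The \emph{emergent} quotient keeps, to first order, all passages through the rings of the link. A tangle is \emph{sweepable} if a test ring, flying once through everything, can be moved from below the tangle to above it. Closing a pole off with a disc at one end lets it escape from the rings of the link at that end. The two ends give different answers, and their difference counts intersection points.

The proof of (2) uses only how the value of the foam vertex interacts with the test ring and with the caps. It needs no skein relation and no Drinfel'd associator, and it treats the bracket and the cobracket at once.

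\subsection*{Motivation: Kashiwara--Vergne theory}
Every associator gives a KV solution, and Alekseev and Torossian \cite{AT} conjectured that essentially all solutions arise so. Their conjecture has been checked up to weight $29$ \cite{NW}. We do not settle it, and we do not treat higher genus. Part (3) does show that one consequence of the conjecture holds unconditionally: on emergent links, an arbitrary KV solution can take the place of the Kontsevich integral.

\subsection*{Related work}
The equivalence between Goldman--Turaev formality and the KV equations is the theorem of \cite{AKKN}. What is new here is the four-dimensional construction in (1), the direct passage between the two kinds of expansion in (2), and part (3). Formality was derived from the Kontsevich integral in \cite{Mas,BDHLS} and from the Knizhnik--Zamolodchikov connection in \cite{AN}. Kuno \cite{Kuno} identified the solutions of the linearised emergent associator equations with the symmetric part of the KV Lie algebra. This is an infinitesimal counterpart of (3) for braids, and its proof relies on \cite{AKKN}.

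Several earlier ideas enter. The emergent quotient and the use of connecting homomorphisms come from \cite{BDHLS}. In \cite{WKO2} the divergence cocycle is the difference between two ways of attaching a tree to a strand, and in \cite{AKKN} the cobracket is the divergence of the Goldman action. Our two caps realise these two facts by one topological operation. That the boundary loop determines the intersection pairing, and the correction term in the proof of Theorem~\ref{thm:Z}, are due in algebraic form to Massuyeau and Turaev \cite{MT}. The counting argument in Theorem~\ref{thm:GT} is in the style of Whitney \cite{Whi}.

\subsection*{Organisation}
Section~\ref{s:concept} outlines the argument and Section~\ref{s:prelim} recalls the background. Section~\ref{s:emergent} computes the emergent quotient of welded tangles. Parts (1), (2) and (3) are proved in Sections~\ref{s:GT}, \ref{s:exp} and \ref{s:classical}.

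\section{Conceptual summary}\label{s:concept}

Write $\Fl$ for the span of tuples of loops, $\Ar$ for the span of such tuples with one arrow joining two of their points, and $\Sw$ for the sweepable links. We shall construct a diagram with exact rows
\begin{equation}\label{eq:snake}
\begin{tikzcd}[column sep=large]
0\arrow[r]&\Ar\arrow[r]\arrow[d,"0"]&\Sw\arrow[r]\arrow[d,"\Cp_+-\Cp_-"]&\Fl\arrow[r]\arrow[d,"0"]&0\\
0\arrow[r]&\Ar\arrow[r]&\Fl\oplus\Ar\arrow[r]&\Fl\arrow[r]&0.
\end{tikzcd}
\end{equation}
Since the outer vertical maps vanish, the middle one induces a map $\eta:\Fl\to\Ar$. Smoothing the arrow turns $\eta$ into the Goldman--Turaev operations.

The same diagram exists on the associated graded side. An expansion which preserves $\Sw$ and commutes with the caps maps one diagram to the other, and so it intertwines the two maps $\eta$. The three equations for a foam expansion supply exactly what is needed:
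\begin{center}
\begin{tabular}{ll}
Reidemeister 4 & sweepable links are preserved,\\
the cap equation & the top cap is respected,\\
unitarity, given the cap equation & the bottom cap is respected.
\end{tabular}
\end{center}

\section{Preliminaries: loops, welded tangles and foams}\label{s:prelim}

\subsection{The Goldman--Turaev Lie bialgebra}
Draw $D_p$ in the plane, with the punctures at distinct abscissae and numbered from right to left. The vertical line through a puncture consists of an \emph{upper} and a \emph{lower ray}. These lines cut the plane into strips $0,\dots,p$, again numbered from the right. Put the base point in strip $0$. The class of a loop in $\pi=\pi_1(D_p)$ is read off by writing $\gamma_i$ when it crosses the $i$th upper ray leftwards, and $\gamma_i^{-1}$ when it crosses it rightwards. Put
\[
g_i=\gamma_1\cdots\gamma_i,\qquad g_0=1,\qquad \partial=g_p .
\]
Thus $\partial$ is the outer boundary. Let $H=\C\langle\!\langle x_1,\dots,x_p\rangle\!\rangle$, with counit $\epsilon$, and let $X=\sum x_i$. For an algebra $R$ write $|R|=R/[R,R]$. All spaces built from $H$ are completed by degree.

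Let $\varepsilon(v,v')$ be the sign of $\det(v,v')$. With the conventions of \cite{BDHLS}, the bracket and the framed cobracket on $|\C\pi|$ are
\[
[\alpha,\beta]=-\sum_{q\in\alpha\cap\beta}\varepsilon(\dot\alpha_q,\dot\beta_q)\,|\alpha_q\beta_q|,\qquad
\delta(\gamma)=-\sum_{\substack{r\ne r'\\ \gamma(r)=\gamma(r')}}\varepsilon(\dot\gamma(r),\dot\gamma(r'))\,|\gamma_{rr'}|\otimes|\gamma_{r'r}| .
\]
The second sum is over ordered pairs, $\gamma_{rr'}$ is the part of $\gamma$ from $r$ to $r'$, and $\gamma$ is immersed with rotation number $0$.

Let $\theta_0:\C\pi\to H$ send $\gamma_i$ to $e^{x_i}$. An automorphism $F$ of $H$ is \emph{tangential} if it conjugates each $x_i$ by a group-like element. An expansion $\theta=F\theta_0$, with $F$ tangential, is \emph{special} if $\theta(\partial)=e^X$. The associated graded operations $[\cdot,\cdot]_{\gr}$ and $\delta_{\gr}$ form the necklace Lie bialgebra on $|H|$. We use one fact about it, in the converse statements only. Let $\Bd\subset|H|$ be the closed span of the elements $|x_i^n|$ and $|X^n|$ with $n\ge1$. Then \cite{CBEG,AKKN}
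\begin{equation}\label{eq:centre}
\text{the centre of }(|H|,[\cdot,\cdot]_{\gr})\text{ is }\C|1|\oplus\Bd .
\end{equation}

\subsection{Welded tangles and arrow diagrams}
We follow \cite{WKO1,WKO2}. A welded tangle is a Gauss diagram, with a signed arrow from the overpass (\emph{tail}) to the underpass (\emph{head}) of each crossing. Diagrams are taken modulo the moves R2 and R3 and the exchange of adjacent tails. We do not impose R1. Satoh's construction \cite{Sat} turns a diagram into ribbon tubes in four-space, where the ring at a head flies through the ring at the tail. As in \cite{WKO2}, we work with the diagrams. In a product, the left factor is the lower one.

The space $\A^w$ is spanned by unsigned arrow diagrams, modulo commutation of adjacent tails and the local relations $[a_{ij}+a_{ik},a_{jk}]=0$ and $[a_{ij}+a_{ik}+a_{jk},a_{jk}]=0$, the second of which repeats the first. Here $a_{ij}$ is an arrow from segment $i$ to segment $j$. The expansion $Z^w$ replaces an arrow of sign $\pm$ by $e^{\pm a}$.

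Equivalently, $\A^w$ is spanned by unions of \emph{trees}, which have one head and several tails, and \emph{wheels}, which have only tails. The STU relations say that the commutator of a head with an adjacent head or tail is the diagram in which the two are joined at a trivalent vertex. On $n$ long components, a tree is a Lie word in $x_1,\dots,x_n$ together with the position of its head. A wheel is a cyclic word; our convention is that $|y_1\cdots y_k|$ is the wheel whose Lie algebra weight is $\tr(\ad y_1\cdots\ad y_k)$. We use the diagrammatic Poincar\'e--Birkhoff--Witt theorem of \cite[Section 3]{WKO2} in the following form.

\begin{itemize}
\item[(PBW)] Decide for each of $n$ long components whether its heads come before or after its tails. The diagrams ordered in this way identify $\A^w$ with $\C\langle\!\langle x_1,\dots,x_n\rangle\!\rangle^{\otimes n}\otimes\operatorname{Sym}(\text{wheels})$. The $k$th factor records, in order, the trees with head on component $k$.
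\end{itemize}

For a tuple of Lie series $\xi=(\ell_1,\dots,\ell_p)$, let $l(\xi)$ and $u(\xi)$ be the sums of the trees $\ell_i$ with head on component $i$, placed below and above all tails respectively. The maps $l$ and $u$ are two splittings of the Lie algebra of primitive elements over its abelian ideal of wheels. So a group-like $V$ on $p$ long components can be written uniquely as
\begin{equation}\label{eq:V}
V=e^{c_-}e^{l(\xi)}=e^{c_+}e^{u(\xi)},\qquad c_\pm\text{ series of wheels}.
\end{equation}

Call these $p$ components \emph{poles}. On an additional strand, write $x_i$ for an arrow coming from pole $i$. For $w\in H$ on that strand we have $V^{-1}wV=F(w)$, where $F$ is a tangential automorphism depending only on $\xi$. Every tangential automorphism occurs, and conjugation acts on wheels by the same $F$. We put $\theta_V=F\theta_0$.

\subsection{Foams}
Welded foams are welded tangles with trivalent vertices and with caps. A head next to a cap may be deleted. A (group-like) homomorphic expansion of orientable foams is determined by its value $V$ on the vertex and its value $e^{|f(x)|}$ on the cap. By \cite[Section 4]{WKO2}, the conditions on these values are the case $p=2$ of
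\begin{align}
e^{x_1}\cdots e^{x_p}\,V&=V\,e^{X},\tag{R4}\\
V\,V^*&=1,\tag{U}\\
V\,e^{|f(X)|}&\equiv e^{\sum_i|f(x_i)|}\quad\text{modulo diagrams with a head at the top of a pole}.\tag{Cap}
\end{align}
Equation (R4) takes place with one additional strand. The anti-automorphism $*$ reverses all poles and multiplies by $-1$ for each head. We have oriented the vertex with its stem at the top. The same theorem of \cite{WKO2} identifies the solutions with solutions of the KV equations, which exist \cite{AM,AT}.

Joining $p$ poles by a tree of vertices gives the value $V^{1,2}V^{12,3}\cdots V^{1\dots p-1,p}$, where a group of indices denotes doubling of a pole. It satisfies the three equations for $p$ poles, by induction. We call it the \emph{vertex value} of the foam expansion and denote it by $V$ again. In \cite{WKO2} wheels with one leg are set to zero, so (U) and (Cap) hold only up to such wheels. These are central and lie in $\Bd$, and they affect nothing below.

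\begin{lem}\label{lem:foam}
Equation {\rm(R4)} says that $\theta_V$ is special. Equation {\rm(U)} says that $c_-=-c_+$. Equation {\rm(Cap)} says that $F(c_+)=\sum_i|f(x_i)|-|f(X)|$. In particular $F(c_\pm)\in\Bd$ for a vertex value.
\end{lem}

\begin{proof}
The first claim is the definition of $F$. The map $*$ fixes wheels and sends $u(\xi)$ to $-l(\xi)$. So $V^*=e^{-l(\xi)}e^{c_+}$, while $V^{-1}=e^{-l(\xi)}e^{-c_-}$. Finally,
\[
Ve^{|f(X)|}=e^{c_++F^{-1}|f(X)|}\,e^{u(\xi)}\equiv e^{c_++F^{-1}|f(X)|}.
\]
By (PBW), products of wheels stay independent modulo diagrams with a head at the top. Since $F$ fixes $|f(x_i)|$, the last claim follows.
\end{proof}

\section{Emergent welded tangles}\label{s:emergent}

\subsection{A normal form}
Let $S$ be an ordered set of oriented \emph{strands}, long or closed. A \emph{pole tangle} is a Gauss diagram on $S$ and $p$ upward poles with no arrow from a pole to a pole, taken modulo the welded moves among such diagrams. An arrow from pole $i$ to a strand is a \emph{bead}, written $\gamma_i^{\pm1}$. A \emph{semivirtual} arrow is the difference between a diagram with a given arrow and the diagram without it.

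\begin{definition}
The space of \emph{emergent welded tangles} is the span of the pole tangles on $S$, modulo those with two semivirtual arrows whose tails lie on $S$.
\end{definition}

To describe it, let $R$ be $\C\pi$ or $H$. Let $\Fl_R$ be spanned by the ways to put a word in the generators of $R$ on each strand, the word being cyclic on a closed strand. Let $\Fl^t_R$ be defined likewise, with one extra letter $t$ (a tail) somewhere on $S$. It is a left $R$-module under
\[
g*W=W(t\mapsto g^{-1}tg)\quad(g\in\pi),\qquad x_i*W=W(t\mapsto[t,x_i]).
\]
Let $\Ar_R$ be spanned by such words with one $t$ and one $h$ (a head), modulo
\begin{equation}\label{eq:C}
a*W=W(h\mapsto\ad_ah)\qquad(a\in R).
\end{equation}
Here $\ad_gh=ghg^{-1}$ and $\ad_{x_i}h=[x_i,h]$. Relation \eqref{eq:C} says that $t$ and $h$ may be conjugated simultaneously.

Let $D_i:\Fl^t_R\to\Ar_R$ be the derivation with $D_i\gamma_i=[\gamma_i,h]$, respectively $D_ix_i=[x_i,h]$, which kills $t$ and the other generators. Finally put
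\[
E_R(S)=\Fl_R\oplus\Ar_R\oplus\bigoplus_{i=1}^pP_i(\Fl^t_R).
\]
The symbol $P_i(W)$ stands for $W$ with an arrow from $t$ to the \emph{bottom} of pole $i$. For $Y=w+a+\sum P_i(W_i)$ we call $w$ the \emph{shadow} and $(W_i)$ the \emph{pole part}. Joining the two ends of each long strand defines a surjective \emph{closure} map on these spaces.

\begin{prop}\label{prop:normal}
The space of emergent welded tangles is $E_{\C\pi}(S)$, where the arrow starting at $t$ is positive and semivirtual. The diagram $W$ with an arrow from $t$ to the top of pole $i$ is
\begin{equation}\label{eq:top}
P_i^{\rm top}(W)=P_i(W)-D_iW .
\end{equation}
\end{prop}

\begin{proof}
Expand every arrow with tail on $S$ as (no arrow) $+$ (semivirtual arrow), as in \cite{GPV}. Before imposing the moves, the quotient then has a basis of diagrams made of beads and at most one semivirtual arrow with tail on $S$.

Now expand the moves. The move R2 cancels inverse beads, and makes a negative semivirtual arrow equal to minus a positive one. Exchanging tails shows that the order of the beads along a pole matters only relative to a head on that pole. Given R2, all R3 moves follow from $\sigma_{12}\sigma_{13}\sigma_{23}=\sigma_{23}\sigma_{13}\sigma_{12}$, where $\sigma_{ij}$ is a positive arrow from segment $i$ to segment $j$. At most one of the three segments lies on a pole.
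\begin{itemize}
\item If segment $1$ lies on pole $i$, the move gives \eqref{eq:C} for $a=\gamma_i$.
\item If segment $2$ lies on pole $i$, let $A$ be the semivirtual arrow from $1$ to $2$. The move reads $(A+h)\gamma_i=\gamma_i(A+h)$. So a head just below a bead, minus the same head just above it, is the diagram with that bead replaced by $[\gamma_i,h]$.
\item Otherwise all three tails lie on $S$, and the two sides have the same expansion.
\end{itemize}
Use the second relation to push the head to the bottom of its pole. This respects the cancellation of beads, because $D_i$ is a derivation of $\C\pi$. So no further relation arises, and \eqref{eq:top} follows.
\end{proof}

We use \eqref{eq:top} as the definition of $P_i^{\rm top}$ for $R=H$. Capping all poles at the bottom kills the terms $P_i(W)$, and capping them at the top kills the terms $P_i^{\rm top}(W)$. Both quotients are $\Fl_R\oplus\Ar_R$, and the quotient maps are
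\begin{equation}\label{eq:caps}
\Cp_-(Y)=w+a,\qquad \Cp_+(Y)=w+a+\sum_iD_iW_i .
\end{equation}

\subsection{The associated graded side}
Let $\A^w_{\le1}(S)$ be the space of all arrow diagrams on the poles and $S$, modulo those with two tails on $S$. Arrows between poles are now allowed. The relation $[a_{ij}+a_{ik},a_{jk}]=0$ gives \eqref{eq:C} when segment $i$ lies on a pole, and \eqref{eq:top} when segment $j$ does. So there is a natural map $E_H(S)\to\A^w_{\le1}(S)$. On $E_{\C\pi}(S)$, the expansion $Z^w$ acts by applying $\theta_0$ to the beads.

\begin{lem}\label{lem:inj}
If $S$ is long, the map $E_H(S)\to\A^w_{\le1}(S)$ is injective.
\end{lem}

\begin{proof}
Apply (PBW), with heads first on the poles and tails first on the strands. Let $s_j$ be the variable of strand $j$, and let $t_jw$ denote $w\in\Fl_H$ with $t$ at the start of strand $j$. By \eqref{eq:C} and the definition of the module structure, $E_H(S)$ is spanned by four families, in which $v$ and $w$ run over monomials:
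\begin{enumerate}
\item the elements $w$;
\item the words with $t$ at the start of a strand and $h$ anywhere after it or on another strand;
\item the words with $[\ad_vh,t]$ at the start of strand $j$, followed by $w$;
\item the elements $P_i(v*t_jw)$.
\end{enumerate}
The first two families are already ordered, and have no wheel and no head on a pole. By STU, the third is the wheel $|vs_j|$ times $w$, and the fourth is the tree $\ad_vs_j$ with head on pole $i$, times $w$. These are linearly independent.
\end{proof}

\begin{lem}\label{lem:STU}
Let $S$ be long, and let $\partial_\xi$ be the derivation $x_i\mapsto[x_i,\ell_i]$.
\begin{enumerate}
\item On $\Fl_H\oplus\Ar_H$, both $[l(\xi),\cdot]$ and $[u(\xi),\cdot]$ act by applying $\partial_\xi$ to the beads.
\item We have $[l(\xi),P_j(W)]=P_j(\partial_\xi W)+\sum_iP_i(n_{ij}*W)$, where the $n_{ij}\in H$ depend only on $\xi$. A formula of the same shape holds for $u(\xi)$ and $P^{\rm top}$.
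\item A wheel $c$ commutes with $\Fl_H\oplus\Ar_H$. If $D_ic=|v_ih|$ with $v_i\in H$, then
\[
[P_i(W),c]=W\bigl(t\mapsto[\ad_{v_i}h,t]\bigr)\in\Ar_H .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Tails commute. By STU, a head carrying $\ell$ just below a tail $x_i$, minus the same head just above it, replaces $x_i$ by $[x_i,\ell]$. This proves (1).

For (2), move both heads to the bottom in each of the two products. The head of $l(\xi)$ passes the beads of $W$, which gives $P_j(\partial_\xi W)$. The head of $P_j(W)$ passes the tails of $l(\xi)$, and the two heads may have to be exchanged. No head passes a tail of its own tree, so no wheel appears. Each remaining term is $W$ together with one tree, whose head is at the bottom of a pole $i$, which has one tail at $t$, and whose other tails are on poles. This tree is $\ad_nt$ for some $n\in H$, so by STU on the strand the term is $P_i(n*W)$. The argument for $u(\xi)$ is the mirror image.

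In (3), the head passes the legs of the wheel. This gives the wheel $D_ic$, with the leg $h$ attached at $t$. By STU that wheel equals $[\ad_{v_i}h,t]$.
\end{proof}

Thus conjugation by a group-like $V$ preserves $E_H(S)$, and we define
\[
Z_V:E_{\C\pi}(S)\to E_H(S),\qquad Z_V(Y)=V^{-1}Z^w(Y)\,V .
\]
The formulas of Lemma~\ref{lem:STU} do not refer to the ends of the strands. So they define $Z_V$ for closed strands too, and $Z_V$ commutes with closure. It acts on shadows by $\theta_V$. When $V$ is a vertex value, conjugation by $V$ is the effect on the foam expansion of joining the poles by a tree of vertices below and above the tangle.

\section{Identifying the Goldman--Turaev Lie bialgebra}\label{s:GT}

\subsection{Sweepable tangles}
Let $S$ be long. Let $\Theta$ be the tangle in which an extra \emph{test strand} passes positively under each strand of $S$ and then under the poles $1,\dots,p$, so that it reads $\partial$. Its graded counterpart is the sum of all arrows from the strands and the poles to the test strand.

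\begin{definition}
An element of $E_R(S)$ is \emph{sweepable} if it commutes with $\Theta$, or for $R=H$ with its graded counterpart. On closed strands, the sweepable elements are the closures of the sweepable long ones. We write $\Sw_R$ for the space they form.
\end{definition}

Write $(W;U)$ for $W$ on $S$ and $U$ on the test strand. Let $wt_j$ denote $w$ with $t$ at the end of strand $j$, and put $B(w)=\sum_j(t_jw-wt_j)$. The closure of $B(w)$ is zero. For $Y=w+a+\sum P_i(W_i)$, the relations in Proposition~\ref{prop:normal} give
\begin{equation}\label{eq:comm}
Y\Theta-\Theta Y=\sum_i(W_i;D_i\partial)-(B(w);h\partial).
\end{equation}
Indeed, in $\Theta Y$ the head of $P_i(W_i)$ lies above the beads of the test strand, and the tails of $\Theta$ on $S$ lie at the start rather than the end. The same formula holds over $H$ if the test strand reads any element of $H$ in place of $\partial$.

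The map $W\mapsto(W;h\partial)$ is injective, with left inverse $(W;uhv)\mapsto\epsilon(v)\,u*W$. Also $D_i\partial=(\ad_{g_i-g_{i-1}}h)\partial$ and $D_iX=[x_i,h]$. So by \eqref{eq:C}, $Y$ is sweepable if and only if
\begin{equation}\label{eq:sweep}
\sum_i(g_i-g_{i-1})*W_i=B(w),\qquad\text{respectively}\qquad\sum_ix_i*W_i=B(w).
\end{equation}

\begin{lem}\label{lem:lift}
For each $w$, equation \eqref{eq:sweep} has a unique solution $W_i=W_i(w)$. The closure of $W_i(w)$ depends only on the closure of $w$. For $R=H$, the element $W_i(w)$ is the sum of all ways of replacing one letter $x_i$ of $w$ by $t$.
\end{lem}

\begin{proof}
For long strands, $\Fl^t_R$ is a free $R$-module on the $t_jw$, with $w$ running over a basis (topologically free, for $R=H$). Its coinvariants are computed by erasing $t$ and remembering its strand, and this kills $B(w)$. The augmentation ideal of $R$ is a free right module on the $g_i-g_{i-1}$, respectively the $x_i$. This gives existence and uniqueness.

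Under concatenation along the strands we have $B(uv)=B(u)v+uB(v)$. By uniqueness $W_i$ obeys the same rule, so $W_i(uv)$ and $W_i(vu)$ have the same closure. Over $H$, the rule and the value on single letters give the stated formula.
\end{proof}

So, for long and for closed strands, $\Sw_R$ is the direct sum of $\Ar_R$ and the span of the elements
\[
s(w)=w+\sum_iP_i(W_i(w)).
\]
This establishes diagram \eqref{eq:snake}. By \eqref{eq:caps}, the induced map is
\[
\eta(w)=(\Cp_+-\Cp_-)\,s(w)=\sum_iD_iW_i(w).
\]

\subsection{Sweepable links from plane diagrams}
Let $D$ be a link diagram in $D_p$, with underlying curves $C=(C_1,\dots,C_m)$. Draw the poles as the vertical lines through the punctures, passing over $D$ along the upper rays and under $D$ along the lower rays. This is what one sees on looking at the link and its poles from almost straight above. Let $\tau(D)$ be the resulting emergent welded link.

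For a point $q$ of $C$ put $\sigma(q)=1$ if $C$ moves rightwards at $q$, and $\sigma(q)=-1$ if it moves leftwards. Let $w$ be the shadow, and let $w_q$ be $w$ with $t$ inserted at $q$. Let $\langle q,q'\rangle\in\Ar_{\C\pi}$ be $w$ with $t$ at $q$ and $h$ at $q'$. Then
\begin{equation}\label{eq:tau}
\tau(D)=w+G(D)+\sum_i\ \sum_{q\,\in\,\text{lower ray }i}\sigma(q)P_i(w_q),\qquad
G(D)=\sum_{\text{crossings}}\pm\langle\text{over},\text{under}\rangle ,
\end{equation}
where $\pm$ is the sign of the crossing.

\begin{lem}\label{lem:tau}
The link $\tau(D)$ is sweepable.
\end{lem}

\begin{proof}
Regular isotopy of $D$ does not change $\tau(D)$. So we may assume that every component meets strip $0$, and cut it open there. For a point $q$ in strip $i$ put $e(q)=g_i*w_q$, and let $q$ run along a component. Since $g_i=g_{i-1}\gamma_i$, the value $e(q)$ does not change when $q$ crosses an upper ray. When $q$ crosses the $i$th lower ray, it changes by $-\sigma(q)(g_i-g_{i-1})*w_q$. The total change along strand $j$ is $wt_j-t_jw$. Summing over $j$ gives \eqref{eq:sweep}.
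\end{proof}

\subsection{The bracket and the cobracket}
Put
\[
I(C)=\sum_{(q,q')}\varepsilon(\dot C_q,\dot C_{q'})\,\langle q,q'\rangle ,
\]
summed over ordered pairs of distinct points with the same image in the plane. Let $\kappa_j$ be $w$ with $ht-th$ inserted on the $j$th component. By \eqref{eq:C}, the place of insertion does not matter.

Define \emph{smoothing} on one circle by $\sm|tuhv|=|u|\otimes|v|$. On two circles put $\sm(|tu|,|hv|)=|uv|$, and let $\sm$ kill all arrows which do not go from the first circle to the second. Both maps respect \eqref{eq:C}.

\begin{thm}\label{thm:GT}
For generic immersed closed curves $C$ with shadow $w$,
\begin{equation}\label{eq:whitney}
\eta(w)=-I(C)+\sum_j\rot(C_j)\,\kappa_j .
\end{equation}
Hence $\sm\circ\,\eta$ is the Turaev cobracket on one circle and the Goldman bracket on two.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tau} and \eqref{eq:tau}, we have $\eta(w)=\sum_i\sum_q\sigma(q)D_iw_q$, where $q$ runs over the $i$th lower ray. For a generic vertical line put
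\[
N=\sum_{q\text{ below }q'}\sigma(q)\sigma(q')\,\langle q,q'\rangle ,
\]
summed over pairs of points of $C$ on that line. Move the line from the far left to the far right. At both ends $N=0$, so its jumps add up to zero. They are of three kinds.

\emph{The $i$th puncture.} A pair of points below the puncture is unaffected. For a pair above it, $t$ and $h$ are both conjugated by $\gamma_i$, and by \eqref{eq:C} nothing changes. If $q$ is below and $q'$ above, then $h$ moves across the bead $b$ at $q'$. For either direction of travel, the change in $\sigma(q')\langle q,q'\rangle$ replaces $b$ by $[b,h]=D_ib$. So the jump is $\sum_q\sigma(q)D_iw_q$, and the punctures contribute $\eta(w)$ in total.

\emph{A double point.} Let $q$ lie on the branch of smaller slope and $q'$ on the other. Then $q$ passes from above $q'$ to below it, and $\varepsilon(\dot C_q,\dot C_{q'})=\sigma(q)\sigma(q')$. The jump is $\varepsilon(\dot C_q,\dot C_{q'})(\langle q,q'\rangle-\langle q',q\rangle)$. The double points contribute $I(C)$ in total.

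\emph{A vertical tangent.} Two points with opposite $\sigma$ are born or die. Their terms with any third point cancel, and their own pair has weight $-1$. At a local minimum of the abscissa, the jump inserts $-ht$ if the curve turns anticlockwise and $-th$ if it turns clockwise. At a local maximum it inserts $+th$ and $+ht$ respectively. Let $L_\pm$ and $M_\pm$ count the minima and maxima on $C_j$, with $+$ for anticlockwise. Counting downward and upward tangents gives
\[
\rot(C_j)=L_+-M_-=M_+-L_- .
\]
So these points contribute $-\rot(C_j)\kappa_j$.

This proves \eqref{eq:whitney}. On one circle, choose $C$ with rotation number $0$; then $-\sm I(C)$ is the definition of $\delta$. On two circles $\sm$ kills the $\kappa_j$, and $-\sm I(C)$ is the definition of the bracket.
\end{proof}

\begin{example}
A small anticlockwise circle around the first puncture gives $|\gamma_1|+P_1(|\gamma_1t|)$. Its bottom cap is $|\gamma_1|$ and its top cap is $|\gamma_1|+|\gamma_1(ht-th)|$. So $\delta|\gamma_1|=|\gamma_1|\otimes1-1\otimes|\gamma_1|$. The definition gives the same value after a clockwise curl is added to make the rotation number zero.
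\end{example}

Over $H$, Lemma~\ref{lem:lift} shows that $\eta(w)$ is a sum over ordered pairs of equal letters $x_i$ in $w$. The first letter is replaced by $t$ and the second by $[x_i,h]$. Smoothing gives operations on $|H|$ which are homogeneous of degree $-1$. Theorem~\ref{thm:main} below provides an expansion intertwining them with $[\cdot,\cdot]$ and $\delta$, so they are the associated graded operations. We denote them by $[\cdot,\cdot]_{\gr}$ and $\delta_{\gr}$ from now on.

\section{Homomorphic expansions}\label{s:exp}

For closed strands, $w\in\Fl_H$ and a series of wheels $c$, put
\[
\Omega(w,c)=[s(w),c]\in\Ar_H ,
\]
computed by Lemma~\ref{lem:STU}(3). Every arrow in $\Omega(w,c)$ has both ends on the same strand.

\begin{lem}\label{lem:Omega}
If $c\in\Bd$, then $\Omega(\cdot,c)=0$. On one circle, $(\id\otimes\epsilon)\sm\Omega(w,c)=[w,c]_{\gr}$. In particular, if $\sm\Omega(w,c)=0$ for all $w\in|H|$, then $c\in\Bd$.
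\end{lem}

\begin{proof}
The element $\Omega(w,c)$ is obtained from $\sum_i(W_i(w);D_ic)$ by making the second entry a wheel whose leg $h$ is attached at $t$. By STU this operation respects \eqref{eq:C}. For $c=|x_k^n|$ all $D_ic$ vanish. For $c=|X^n|$ the sum is
\[
n\Bigl(\sum_ix_i*W_i(w);\,|X^{n-1}h|\Bigr),
\]
and the first entry is the closure of $B(w)$, which is zero.

For the second claim, take $W=|tu|$ and first let $v$ be group-like. Then
\[
\sm W(t\mapsto[\ad_vh,t])=|uv|\otimes|v^{-1}|-|v|\otimes|v^{-1}u| .
\]
Applying $\id\otimes\epsilon$ gives $|vu|-\epsilon(u)|v|$. Both this formula and its derivation extend linearly to all $v\in H$, with the coproduct and antipode in place of $v\otimes v^{-1}$. Take $v=v_i$, where $D_ic=|v_ih|$. Then $|v_i|=0$, because $D_ic$ vanishes when $h$ is replaced by $1$. The terms $|v_iu|$ add up to $[w,c]_{\gr}$ by definition. The last claim follows from \eqref{eq:centre}.
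\end{proof}

\begin{thm}\label{thm:Z}
Let $V$ be group-like, written as in \eqref{eq:V}, and put $\theta=\theta_V$. All strands are closed.
\begin{enumerate}
\item The map $Z_V$ sends sweepable links to sweepable links if and only if $V$ satisfies {\rm(R4)}.
\item In that case, a sweepable link $Y$ with shadow $w$ satisfies
\begin{equation}\label{eq:anomaly}
\Cp_\pm Z_V(Y)=\theta(\Cp_\pm Y)+\Omega(\theta w,Fc_\pm).
\end{equation}
So $Z_V$ commutes with $\Cp_\pm$ on sweepable links if and only if $Fc_\pm\in\Bd$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Y$ be long and sweepable. Let $w'$ be the shadow of $Z_V(Y)$ and $(W_i')$ its pole part. Since $Y$ commutes with $\Theta$, the element $Z_V(Y)$ commutes with $Z_V(\Theta)$, in which the test strand reads $\theta(\partial)$. By \eqref{eq:comm} and Lemma~\ref{lem:inj},
\begin{equation}\label{eq:transported}
\sum_i(W_i';D_i\theta(\partial))=(B(w');h\,\theta(\partial)).
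\end{equation}

Suppose that $\theta(\partial)=e^X$. Put $\psi(z)=(e^z-1)/z$ and write $1/\psi(z)=1+z\,r(z)$. We have $D_ie^X=(\ad_{\psi(X)x_i}h)e^X$. So \eqref{eq:transported} becomes
\[
\sum_ix_i*W_i'=\psi(X)^{-1}*B(w')=B(w')+\sum_ix_i*\bigl(r(X)*B(w')\bigr).
\]
By the freeness used in Lemma~\ref{lem:lift}, $W_i'=W_i(w')+r(X)*B(w')$. Closure commutes with $*$ and kills $B(w')$. Hence the closure of $Z_V(Y)$ is sweepable.

Conversely, suppose that $Z_V$ preserves sweepable knots. Close the strand in \eqref{eq:transported}. The shadows $\theta(w)$ are dense in $|H|$, so
\[
\sum_i(W_i(w');D_i\theta(\partial))=0\qquad\text{for all }w'\in|H| .
\]
Take $w'=\frac12|X^2|$, for which $W_i(w')=|tX|$. The substitution $(|tu|;U)\mapsto U(h\mapsto u)$ respects \eqref{eq:C}, and it gives $[\theta(\partial),X]=0$. So $\log\theta(\partial)$ is a Lie series with linear term $X$ which commutes with $X$. It therefore equals $X$.

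(2) Put $Y_0=Z^w(Y)$, $G_-=e^{l(\xi)}$ and $G_+=e^{u(\xi)}$. By Lemma~\ref{lem:STU}(3), the element $[Y_0,c_\pm]$ lies in $\Ar_H$ and commutes with wheels. Hence
\[
Z_V(Y)=G_\pm^{-1}\bigl(Y_0+[Y_0,c_\pm]\bigr)G_\pm .
\]
By Lemma~\ref{lem:STU}(1) and (2), conjugation by $G_\pm$ preserves the kernel of $\Cp_\pm$ and acts by $F$ on its complement $\Fl_H\oplus\Ar_H$. Therefore
\[
\Cp_\pm Z_V(Y)=F\Cp_\pm Y_0+[G_\pm^{-1}Y_0G_\pm,Fc_\pm].
\]
The first term is $\theta(\Cp_\pm Y)$. The commutator depends only on the pole part of $G_\pm^{-1}Y_0G_\pm$. This is the pole part of $Z_V(Y)$, which by (1) is that of $s(\theta w)$. This proves \eqref{eq:anomaly}, and Lemma~\ref{lem:Omega} gives the last claim.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be the vertex value of a homomorphic expansion of welded foams. Then $Z_V$ maps diagram \eqref{eq:snake} for closed strands to its graded counterpart, and $\theta_V$ is a special homomorphic expansion of the Goldman--Turaev Lie bialgebra of $D_p$.

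Conversely, for $p=2$, every special expansion which is homomorphic for the cobracket equals $\theta_V$ for some homomorphic expansion of welded foams.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:foam} and Theorem~\ref{thm:Z}, the map $Z_V$ preserves sweepable links and commutes with both caps on them. Hence $\eta\,\theta_V=\theta_V\eta$. Smoothing commutes with $\theta_V$, so Theorem~\ref{thm:GT} gives the first statement.

For the converse, write the given expansion as $\theta=F\theta_0$. Choose $\xi$ which induces $F$ and has no term $x_i$ in $\ell_i$. Define the series of wheels $J$ by $e^{l(\xi)}=e^{J}e^{u(\xi)}$, and put
\[
V=e^{-J/2}e^{l(\xi)}=e^{J/2}e^{u(\xi)} .
\]
By Lemma~\ref{lem:foam}, $V$ satisfies (R4) and (U). Subtract the two equations \eqref{eq:anomaly} and smooth:
\[
\delta_{\gr}(\theta w)-(\theta\otimes\theta)\delta(w)=\sm\Omega(\theta w,FJ).
\]
The left side vanishes by hypothesis. So $FJ\in\Bd$ by Lemma~\ref{lem:Omega}, say
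\[
FJ=|f_1(x_1)|+|f_2(x_2)|-|f_0(X)| .
\]
Deleting either pole sends $\xi$, and hence $J$, to zero. Thus $f_1=f_0=f_2$. By Lemma~\ref{lem:foam}, (Cap) holds with $f=f_0/2$. So $V$ and $f$ define a homomorphic expansion of foams.
\end{proof}

\section{Classical emergent links}\label{s:classical}

We now place the three-dimensional theory of \cite{BDHLS} inside the four-dimensional one. Let $\T^s$ be spanned by the framed oriented links in $D_p\times I$, with $m$ ordered components, which have $s$ strand--strand double points or framing changes. The \emph{emergent links} are $\T^{/2}=\T^0/\T^2$.

Their expansions take values in the space $\A^{/2}$ of chord diagrams on the poles and $m$ circles. Chords between poles are not allowed, the 4T relation is imposed, and diagrams with two strand--strand chords are zero. An \emph{expansion} sends a link with double points, of either the strand--strand or the pole--strand kind, to its chord diagram plus terms of higher degree. We recall from \cite{BDHLS} that $\T^0/\T^1=\Fl_{\C\pi}$, and that the quotient of $\A^{/2}$ by all strand--strand chords is $\Fl_H$.

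A projection of a link and its poles to the back wall is a pole tangle. Subtract $\frac12\sum_j\rot_j\kappa_j$ from it, where $\rot_j$ is the rotation number of the $j$th component of the diagram, and call the result $\Tube$. With this correction, both kinds of curl of sign $\pm$ insert $\pm\frac12(th+ht)$. So $\Tube$ is an invariant of framed links, and for a diagram $D$ in $D_p$ it equals $\tau(D)-\frac12\sum\rot(C_j)\kappa_j$.

Let a bar denote the exchange of $t$ and $h$; it fixes $\Fl_R$. A double point maps under $\Tube$ to $a+\bar a$, where $a$ is the arrow joining its two preimages. Thus $\Tube$ kills $\T^2$. On the graded side, let $\alpha:\A^{/2}\to E_H$ replace each chord by the sum of its two orientations. It respects 4T \cite{WKO1}; one applies Lemma~\ref{lem:inj} on long strands and then closes them.

\begin{definition}
A sweepable link $Y$ is \emph{real} if $\Cp_+Y=\overline{\Cp_-Y}$.
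\end{definition}

\begin{prop}\label{prop:real}
The maps $\Tube$ and $\alpha$ are isomorphisms onto the real sweepable elements of $E_{\C\pi}$ and $E_H$ respectively.
\end{prop}

\begin{proof}
The image of $\Tube$ is sweepable by Lemma~\ref{lem:tau}. Put $K=\sum\rot(C_j)\kappa_j$, so that $\bar K=-K$. We have $I(C)=G(D)-\overline{G(D)}$. By \eqref{eq:tau} and \eqref{eq:whitney},
\[
\Cp_-\Tube=w+G(D)-\tfrac12K,\qquad \Cp_+\Tube=w+\overline{G(D)}+\tfrac12K .
\]
So the image is real.

A chord diagram with one strand--strand chord maps under $\alpha$ to an element $a+\bar a$, which is real. Consider a diagram with no such chord. Its image has pole part $W_i(w)$, so it is sweepable. For two chords $k,k'$ ending on the same pole $i$, let $\{k,k'\}$ be $w$ with the bead $k$ replaced by $t$ and the bead $k'$ replaced by $[x_i,h]$. By \eqref{eq:C} we have $\overline{\{k,k'\}}=-\{k',k\}$. Pushing each head to the bottom or to the top gives
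\begin{equation}\label{eq:alphacaps}
\Cp_-\alpha=w-\sum_{k'\text{ below }k}\{k,k'\},\qquad \Cp_+\alpha=w+\sum_{k'\text{ above }k}\{k,k'\},
\end{equation}
and the bar exchanges these two expressions.

Both maps induce the identity on shadows. The real sweepable elements with zero shadow are the $a\in\Ar_R$ with $a=\bar a$. So it remains to compare these with $\T^1/\T^2$, and with the span of the diagrams with one strand--strand chord.

Modulo $\T^2$, a framing change is half of a double point on a curl. A link with one double point depends, modulo $\T^2$, only on the homotopy class of its underlying singular curve. This gives a surjection $\Ar_{\C\pi}/(a-\bar a)\to\T^1/\T^2$. Likewise, $\Ar_H/(a-\bar a)$ surjects onto the span of the diagrams with one strand--strand chord. Indeed, in the presence of that chord, 4T gives \eqref{eq:C} and makes the order of endpoints on the poles irrelevant. In both cases the composite with our map is $a\mapsto a+\bar a$. This is an isomorphism onto the bar-invariant elements, which completes the proof.
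\end{proof}

The \emph{flip} of a link is its mirror image in the ceiling, with the poles still oriented upwards. The graded flip reverses the order of the chords along the poles, and multiplies by $-1$ for a strand--strand chord \cite[Section 5.2]{BDHLS}.

\begin{thm}\label{thm:classical}
Let $V$ be the vertex value of a homomorphic expansion of welded foams. There is a unique map $Z^{\rm em}_V$ making the following diagram commute:
\[
\begin{tikzcd}[column sep=large]
\Fl_{\C\pi}\arrow[d,"\theta_V"]&\T^{/2}\arrow[l,two heads]\arrow[r,hook,"\Tube"]\arrow[d,"Z^{\rm em}_V"]&E_{\C\pi}\arrow[d,"Z_V"]\\
\Fl_H&\A^{/2}\arrow[l,two heads]\arrow[r,hook,"\alpha"]&E_H .
\end{tikzcd}
\]
It is an expansion of emergent links, and it is homomorphic for stacking and for the flip.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $Z_V$ preserves sweepable links and satisfies $\Cp_\pm Z_V=\theta_V\Cp_\pm$ on them. Since $\theta_V$ commutes with the bar, $Z_V$ preserves real links. By Proposition~\ref{prop:real} we may, and must, put $Z_V^{\rm em}=\alpha^{-1}Z_V\Tube$.

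Under $Z^w$, a double point becomes the sum of its two arrows plus terms of higher degree. Conjugation by $V$ changes only the terms of higher degree. So $Z_V^{\rm em}$ is an expansion. Each of $\Tube$, $Z^w$, conjugation by $V$ and $\alpha$ respects stacking, and hence so does $Z^{\rm em}_V$.

A sweepable link is determined by its bottom cap $w+a$. The flip switches all crossings of a diagram in $D_p$, so it replaces $G(D)$ by $-\overline{G(D)}$ and fixes $w$ and $K$. It therefore acts on bottom caps by $w+a\mapsto w-\bar a$. By \eqref{eq:alphacaps}, the graded flip acts by the same rule. This rule commutes with $\theta_V$.
\end{proof}

The three columns of this diagram are the expansions in dimensions two, three and four.

\section{Glossary of notation}

\begin{center}\small
\begin{tabular}{lll}
$\partial$, $X$, $\Bd$ & boundary loop, its graded version, boundary wheels & Section~\ref{s:prelim}\\
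$V$, $F$, $c_\pm$, $\theta_V$ & vertex value and the data it determines & \eqref{eq:V}\\
$\Fl$, $\Fl^t$, $\Ar$ & words with no arrow, one tail, one arrow & Section~\ref{s:emergent}\\
$E_R$, $P_i$, $D_i$ & emergent tangles, head on a pole, passing its beads & Section~\ref{s:emergent}\\
$\Cp_\pm$ & capping the poles at the top or the bottom & \eqref{eq:caps}\\
$\Sw$, $s(w)$, $\eta$ & sweepable tangles, sweepable lift, induced map & Section~\ref{s:GT}\\
$\kappa_j$, $\sm$ & curl term, smoothing & Section~\ref{s:GT}\\
$\Omega$ & commutator of a sweepable link with wheels & Section~\ref{s:exp}\\
$\Tube$, $\alpha$ & maps from the classical to the welded theory & Section~\ref{s:classical}
\end{tabular}
\end{center}

\end{document}
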